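# On local survival of the contact process on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on Galton–Watson trees whose offspring may be unbounded. Initially only the root is infected. Infected vertices recover at rate 1 and infect each neighbour at rate $\lambda$. The process survives locally if the root is infected at arbitrarily large times. We determine the critical rate for local survival up to a universal constant, for every offspring law with finite mean at least 2. We also find its exact asymptotics for large mean, for a class that contains the Poisson and the geometric laws. In particular, on these trees there is a phase in which the infection survives, but not locally.

## 1 Introduction

The contact process is an interacting particle system given by a locally finite graph with a root $o$ and a rate $\lambda>0$. Each vertex is healthy or infected. An infected vertex recovers at rate 1 and infects each of its neighbours at rate $\lambda$. We write $\eta_t$ for the set of infected vertices at time $t$ and always take $\eta_0=\{o\}$.

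**Definition 1.1.** The process *survives* if with positive probability $\eta_t\neq\emptyset$ for all $t$. It *survives locally* if with positive probability $\{t:o\in\eta_t\}$ is unbounded. The infima of the rates at which this happens are denoted by $\lambda_1$ and $\lambda_2$ respectively. There is a *weak survival phase* if $\lambda_1<\lambda_2$.

Harris [4] introduced the process in 1974. In 1992 Pemantle [13] found a weak survival phase on the $(d+1)$-regular tree for $d\ge3$, and Liggett [8] and Stacey [15] extended this to $d=2$. On these trees $\lambda_1\sim1/d$, whereas $\sqrt d\,\lambda_2$ lies asymptotically between $2-\sqrt2$ and $1$, see [13, 9]. Very recently Fernley [3] proved that $\sqrt d\,\lambda_2$ converges, characterised the limit and showed that it is below $2/3$. He also treated periodic trees.

Pemantle [13] began the study of the process on Galton–Watson trees and gave upper bounds on $\lambda_2$. He conjectured that on trees of strongly exponential growth the two critical values differ unless both vanish. Pemantle and Stacey [14] gave a deterministic counterexample, and also found a weak survival phase on certain Galton–Watson trees of bounded degree.

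For unbounded offspring, Huang and Durrett [6] showed that $\lambda_2=0$ if there is no exponential moment. Bhamidi, Nam, Nguyen and Sly [1] showed that $\lambda_1>0$ otherwise. Nam, Nguyen and Sly [12] proved that $\lambda_1\sim1/m$ for concentrated laws with large mean $m$, and Huang [5] studied the behaviour at both critical values. To our knowledge, however, the only lower bound on $\lambda_2$ for unbounded offspring has been $\lambda_2\ge\lambda_1$. Thus both the order of $\lambda_2$ and the existence of a weak survival phase were open, even for the Poisson tree with large mean, which is the local limit of Erdős–Rényi graphs.

We begin with a bound that holds on every tree. Let $a_n$ be the number of subtrees of $T$ that have $n$ vertices and contain $o$, and put
$$Z_T(s)=\sum_{n\ge1}a_ns^{n-1},\qquad a(T)=\limsup_{n\to\infty}a_n^{1/n}.$$

**Theorem 1.2.** *On every locally finite rooted tree $T$,*
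$$\int_0^\infty t\,\mathbb P[o\in\eta_t]\,dt\le Z_T(6\lambda^2).$$
*Consequently $\lambda_2\ge(6a(T))^{-1/2}$.*

Now let $T$ be a Galton–Watson tree with offspring variable $D$, mean $m\in(1,\infty)$ and generating function $f$. The critical values are almost surely constant on the event that $T$ is infinite.

**Theorem 1.3.** *Let $\sigma=\sup_{t>0}t/f(1+t)$. Then $\lambda_2\ge\sqrt{\sigma/6}$, and there is a weak survival phase whenever $\sigma(m-1)^2>6$. This holds for Poisson offspring with $m\ge19$ and for geometric offspring with $m\ge26$.*

We do not decide the case of smaller means. The next result shows that Theorem 1.2 gives the right order of $\lambda_2$ for all offspring laws. Let $\Lambda$ be the supremum of those $\lambda\in(0,1]$ for which
$$m^{n-1}\,\mathbb E[D;D>k]\,\min\{1,\lambda^ne^{\lambda^2k}\}^2\le1\quad\text{for all integers }n\ge1\text{ and reals }k\ge0,\tag{1.1}$$
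with $\Lambda=0$ if there is no such $\lambda$.

**Theorem 1.4.** *There is a universal constant $C$ such that, for every offspring law with $2\le m<\infty$ and almost every infinite realization $T$,*
$$C^{-1}\Lambda\le(6a(T))^{-1/2}\le\lambda_2\le C\Lambda.$$

For large mean we can identify the constant. For a random variable $X\ge0$ with mean 1, a number $\kappa(X)$ is defined in (3.4) by means of a percolation model on the time axis.

**Theorem 1.5.** *Let $D_j$ be offspring variables with means $m_j\to\infty$, such that $D_j/m_j$ converges in law to $X$. Assume that $\theta_X:=\sup\{\theta:\mathbb Ee^{\theta X}<\infty\}>0$, and that $\limsup_j\mathbb Ee^{\theta D_j/m_j}<\infty$ for all $\theta<\theta_X$. Then*
$$\lim_{j\to\infty}\sqrt{m_j}\,\lambda_2=\kappa(X)\in(0,1].$$

For Poisson offspring $X\equiv1$. The $(d+1)$-regular tree lies between the rooted $d$-ary and $(d+1)$-ary trees, so $\kappa(1)$ is Fernley's constant, and $2-\sqrt2\le\kappa(1)<2/3$. For geometric offspring $X$ is exponential.

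The usual way to bound $\lambda_2$ from below is to dominate the process by a branching random walk. This fails for unbounded offspring, because the branching random walk survives on a single star with more than $\lambda^{-2}$ leaves. Müller and Wiegel [11] met the same obstacle for the frog model, where long stretches and large bushes make the dominating branching Markov chain recurrent. They erase each bush and record its effect at the vertex where it was attached. They treat each stretch as a single unit, and they compare expected numbers of returns after averaging over its random size.

We carry this plan over to the contact process. Our *bushes* are the subtrees that return little infection to their parent. We erase them and replace them by Poisson returns. What remains is a *trap*, which we treat as a unit by suppressing recoveries as in [1]. Suppressing recoveries on the whole tree would give a factor $\lambda$ per edge and would only bound $\lambda_1$. The point is that the combination gives a factor $\lambda^2$ per edge.

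Section 2 fixes notation for trees and Section 3 introduces the comparison model. Theorems 1.2 and 1.3 are proved in Section 4. Section 5 gives a criterion for local survival, and Section 6 contains the proofs of Theorems 1.4 and 1.5. Three auxiliary estimates are collected in Section 7.

## 2 Galton–Watson trees

For a vertex $v$ of a rooted tree $T$, let $\mathrm{ch}(v)$ be the set of its children and let $T_v$ be the subtree formed by $v$ and its descendants. We write $T^N$ for the tree formed by generations $0,\dots,N$. On finite trees
$$Z_{T_v}(s)=\prod_{u\in\mathrm{ch}(v)}\bigl(1+sZ_{T_u}(s)\bigr),\tag{2.1}$$
and in general $Z_{T^N}(s)\uparrow Z_T(s)$.

In a Galton–Watson tree the numbers of children are independent copies of $D$. We also write $D$ for the number of children of the root. Expectations over the tree are never conditioned on its being infinite.

Fix $\lambda$. Absence of local survival holds on finite trees and passes from $T$ to every $T_u$ with $u\in\mathrm{ch}(o)$. Such an inherited property has probability 0 or 1 given that $T$ is infinite [10, Proposition 5.6]. The same applies to absence of survival. This is why $\lambda_1$ and $\lambda_2$ are constant.

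The expected number of vertices of generation $n$ infected by time $t$ is at most $(m\lambda t)^n/n!$. So only finitely many vertices are infected in finite time. An infected vertex infects a given child before its next recovery with probability $\lambda/(1+\lambda)$. Comparison with a branching process therefore gives the known bound [6, 12]
$$\lambda_1\le1/(m-1).\tag{2.2}$$

## 3 Contact process with bridges

We use the graphical representation. There are independent Poisson processes of recovery marks, of rate 1 at each vertex, and of arrows, of rate $\lambda$ on each directed edge. We write $(v,s)\to(w,t)$ if a finite path leads from $(v,s)$ to $(w,t)$ by moving forward in time without meeting recovery marks and by following arrows.

A *kernel* is a bounded measurable function $K:(0,\infty)\to[0,\infty)$. We put
$$\|K\|=\int_0^\infty K(t)\,dt,\qquad\langle K\rangle=\int_0^\infty tK(t)\,dt.$$
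On a given tree let
$$p_v(t)=\mathbb P[(v,0)\to(v,t)\text{ inside }T_v],\qquad Q_v=\langle p_v\rangle.$$
Since paths are finite, $p_o$ is the increasing limit of the corresponding functions for $T^N$.

**Lemma 3.1.** *If $Q_o<\infty$, there is no local survival.*

*Proof.* An infected root stays infected for one more unit of time with probability at least $e^{-1}$. So the probability that it is infected at some time in $[i,i+1]$ is at most $e\int_i^{i+2}p_o$. This holds on $T^N$ by the strong Markov property and on $T$ in the limit. Now apply the Borel–Cantelli lemma. ∎

A *network* is a finite rooted tree with its graphical representation and a kernel $K_v$ at each vertex. At $v$ we add an independent Poisson process of *bridges* $(s,t)$, $s<t$, with intensity $K_v(t-s)\,ds\,dt$. A path may jump from $(v,s)$ to $(v,t)$ along a bridge, regardless of the recovery marks in between.

For a single vertex with kernel $K$, let $H[K](t)$ be the probability of a path from time 0 to time $t$. This is increasing in $K$, and $H[K](t)\ge e^{-t}$. Coupling the bridges inside $[0,t]$ gives
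$$|H[K](t)-H[K'](t)|\le t\int_0^t|K-K'|.\tag{3.1}$$

**Lemma 3.2.** *In a network put $P_w(t)=\mathbb P[(o,0)\to(w,t)]$. Then*
$$\langle P_o\rangle\le\sum_w\bigl(1+\langle K_w\rangle\bigr)\|P_w\|^2.$$
*In particular,*
$$\langle H[K]\rangle\le(1+\langle K\rangle)\|H[K]\|^2.\tag{3.2}$$

*Proof.* By time reversal, $\mathbb P[(w,0)\to(o,t)]=P_w(t)$. Let $0<s<t$. At time $s$, a path from $(o,0)$ to $(o,t)$ is either at a vertex $w$ or on a bridge $(a,b)$ at some vertex $w$. Its parts before and after use disjoint time intervals. Independence and the Mecke formula give
$$P_o(t)\le\sum_w\Bigl(P_w(s)P_w(t-s)+\int_0^s\!\!\int_s^tP_w(a)K_w(b-a)P_w(t-b)\,db\,da\Bigr).$$
Integrate over $0<s<t<\infty$. ∎

We can now define $\kappa(X)$. For $X\equiv1$ the following is the limit model of Fernley [3]. Let $X\ge0$ have mean 1 and let $c\ge0$. There is a unique kernel $\varphi_c\le1$ with
$$\varphi_c=\mathbb E\,H[c^2X\varphi_c].\tag{3.3}$$
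Indeed, the iterates started from 0 increase, their limit solves (3.3) by (3.1), and uniqueness follows from (3.1) and Gronwall's lemma. The construction shows that $\varphi_c$ increases with $c$. Put
$$\tau_c(x)=\|H[c^2x\varphi_c]\|,\qquad\Gamma(c)=c^2\,\mathbb E[X\tau_c(X)^2],\qquad\kappa(X)=\sup\{c\ge0:\Gamma(c)\le1\}.\tag{3.4}$$
The ratio $\Gamma(c)/c^2$ is nondecreasing and at least 1. Hence $\kappa(X)\le1$, and $\Gamma(c)<1$ for $c<\kappa(X)$.

## 4 Local extinction of the contact process

### 4.1 Bushes

We first show how to erase one subtree.

**Lemma 4.1.** *In a network, let $u$ be a child of $v$ such that $T_u$ carries no bridges. Erase $T_u$ and add $\lambda^2p_u$ to $K_v$. Then $P_o(t)$ does not decrease, for any $t$.*

*Proof.* Condition on all marks, arrows and bridges that do not involve $T_u$. We change the model in two steps.

First, give each arrow from $v$ to $u$ its own independent copy of the Poisson processes of $T_u$ and of the arrows from $u$ to $v$. A path that enters $T_u$ by this arrow uses this copy until it is back at $v$.

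The original process can be built from these copies. Each infected vertex of $T_u$ carries the label of one copy and obeys the recovery marks and outgoing arrows of that copy. A newly infected vertex takes the label of its infector, or of the entering arrow. The unlabelled process has the original rates. By induction over the event times, a vertex with a given label is infected in that copy, and every infected vertex outside $T_u$ is infected in the new model. So the first step does not decrease $P_o(t)$.

In the new model the entering arrows form a Poisson process of rate $\lambda$ with independent, identically distributed marks $A\subset(0,\infty)$. Here $A$ is the set of delays after which the copy leads back to $v$. It has intensity $\lambda p_u(r)\,dr$.

Second, explore backwards in time the set $B$ of points outside $T_u$ from which $(o,t)$ can be reached. Let $B_v(s)=\{s'\in(s,t]:(v,s')\in B\}$, which is determined by the exploration after time $s$. An entering arrow at time $s$ matters only if $s+A$ meets $B_v(s)$, and its only effect is then to put $(v,s)$ into $B$. This happens at rate
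$$\lambda\,\mathbb P[(s+A)\cap B_v(s)\ne\emptyset]\le\lambda^2\int_{B_v(s)}p_u(s'-s)\,ds',$$
where the probability is over $A$ only. The right side is the corresponding rate for the added Poisson bridges. It is increasing in $B_v(s)$ and at most $\lambda^2t$.

Generate both explorations by thinning one Poisson process on $[0,t]\times[0,\lambda^2t]$. By induction over its points, the set $B$ of the model with bridges contains that of the model with marked arrows. ∎

The second step is a continuous-time form of Kuulasmaa's comparison of locally dependent random graphs [7]. For small $\lambda$ and bounded times almost nothing is lost, as one expects from the Poisson limit in [3].

**Lemma 4.2.** *Let the root of a locally finite tree have $D$ children, and let $K=\lambda^2\sum_{u\in\mathrm{ch}(o)}p_u$. Then*
$$H[K](t)-D(\lambda^3t^3+\lambda^4t^4)\le p_o(t)\le H[K](t).$$

*Proof.* For the upper bound, erase all subtrees of the root in $T^N$ and let $N\to\infty$.

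For the lower bound, let $s$ be the time of the first arrow from $o$ to a child $u$, and let $s'$ be the time of the next arrow from $u$ to $o$. If $s'\le t$ and $(u,s)\to(u,s')$ inside $T_u$, we record the bridge $(s,s')$. Each child independently gives at most one bridge, with density $\lambda^2e^{-\lambda s'}p_u(s'-s)$ and total probability at most $\lambda^2t^2$.

By Le Cam's inequality these bridges are within total variation distance $D\lambda^4t^4$ of a Poisson process with the same intensity. Hence $p_o(t)\ge H[e^{-\lambda t}K](t)-D\lambda^4t^4$, where $e^{-\lambda t}$ is a constant factor. Now use (3.1) and $K\le\lambda^2D$. ∎

### 4.2 Traps

Consider a network on a tree $I$ with $y_v:=\langle K_v\rangle<\infty$ for all $v$. Starting from the leaves, define
$$S_v=e^{y_v}\prod_{u\in\mathrm{ch}(v)}(1+\lambda S_u),\qquad G_v(v)=S_v,\qquad G_v(w)=\frac{\lambda S_v\,G_u(w)}{1+\lambda S_u}\tag{4.1}$$
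for $u\in\mathrm{ch}(v)$ and $w\in I_u$. Without bridges, the product for $S_v$ and the idea of the next proof are those of [1, Lemma 3.3].

**Lemma 4.3.** *We have $\|P_w\|\le G_o(w)$ for all $w\in I$. In particular, $\|H[K]\|\le e^{\langle K\rangle}$.*

*Proof.* In the *held process*, an infected vertex ignores its recovery marks as long as one of its children is infected, or some bridge that left it while it was infected has not ended. The process starts from $\{o\}$, so the parent of an infected vertex is always infected. Arrows towards the root and ends of bridges therefore never create a new infection. Following a path step by step shows that the held process contains every point that can be reached from $(o,0)$.

We show by induction that the held process on $I_v$ has mean lifetime $S_v$, and that $w$ is infected in it for mean total time $G_v(w)$.

Keep $v$ infected forever. Then the subtree of a child $u$ alternates between healthy periods, which are exponential with mean $1/\lambda$, and copies of the held process on $I_u$. By the renewal theorem it is healthy at time $t$ with probability tending to $1/(1+\lambda S_u)$. A vertex $w\in I_u$ is infected for a long-run fraction $\lambda G_u(w)/(1+\lambda S_u)$ of the time. The probability that no bridge at $v$ is in progress at time $t$ is $\exp(-\int\min\{r,t\}K_v(r)\,dr)$, which tends to $e^{-y_v}$.

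Call a time *idle* if all subtrees are healthy and no bridge at $v$ is in progress. By independence, the probability that $t$ is idle tends to $1/S_v>0$. In particular the idle state is recurrent.

The recovery marks at $v$ that fall at idle times cut the evolution into independent copies of the held process on $I_v$. Each copy contains idle time of mean 1. The renewal–reward theorem shows first that a copy has mean length $S_v$, and then that $w$ is infected in it for mean time $G_v(w)$. ∎

### 4.3 Bushes and traps

On a finite tree we define numbers $R_v$, starting from the leaves. Call $u$ *heavy* if $\lambda^2R_u>1/4$, and *light* otherwise. Put
$$y_v=\lambda^2\sum_{u\in\mathrm{ch}(v)\text{ light}}Q_u,\qquad R_v=(1+y_v)e^{2y_v}\prod_{u\in\mathrm{ch}(v)\text{ heavy}}(1+6\lambda^2R_u).\tag{4.2}$$
Note that $R_v$ depends only on $T_v$.

**Proposition 4.4.** *On every finite tree, $Q_v\le R_v\le Z_{T_v}(6\lambda^2)$ for all $v$.*

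*Proof.* For the first inequality we may take $v=o$. Let the trap $I$ consist of $o$, its heavy children, their heavy children, and so on. Use Lemma 4.1 to erase the subtree of every light child of a vertex of $I$. We obtain a network on $I$ with $\langle K_w\rangle=y_w$. By Lemmas 3.2 and 4.3, $Q_o\le B_o$, where
$$B_v=\sum_{w\in I_v}(1+y_w)G_v(w)^2\ge S_v^2.$$
By (4.1), with $u$ running over the heavy children of $v$,
$$B_v=S_v^2\Bigl(1+y_v+\sum_u\frac{\lambda^2B_u}{(1+\lambda S_u)^2}\Bigr)\le(1+y_v)e^{2y_v}\prod_u\bigl((1+\lambda S_u)^2+\lambda^2B_u\bigr).$$
Suppose that $B_u\le R_u$ for these children. Since $\lambda\sqrt{R_u}>1/2$,
$$(1+\lambda S_u)^2+\lambda^2B_u\le1+2\lambda\sqrt{R_u}+2\lambda^2R_u\le1+6\lambda^2R_u.$$
So $B_v\le R_v$ by induction, and the first inequality follows.

For a light child, $z_u:=\lambda^2Q_u\le\lambda^2R_u\le1/4$. By convexity, $(1+z)e^{2z}\le1+6z$ on $[0,1/4]$. Since $1+y_v\le\prod(1+z_u)$, we obtain
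$$R_v\le\prod_{u\in\mathrm{ch}(v)}(1+6\lambda^2R_u).$$
Comparison with (2.1) gives the second inequality. ∎

*Proof of Theorem 1.2.* Apply Proposition 4.4 to $T^N$ and let $N\to\infty$. If $6\lambda^2a(T)<1$, then $Z_T(6\lambda^2)<\infty$ and Lemma 3.1 applies. ∎

*Proof of Theorem 1.3.* Let $f(1+t)<\infty$ and $s=t/f(1+t)$. By (2.1),
$$\mathbb EZ_{T^{N+1}}(s)=f\bigl(1+s\,\mathbb EZ_{T^N}(s)\bigr).$$
By induction these expectations are at most $f(1+t)$. So $Z_T(s)<\infty$ almost surely, and $\lambda_2^2\ge s/6$. Together with (2.2) this proves the general statements.

For the Poisson law $f(1+t)=e^{mt}$ and $\sigma=1/(em)$, and $(m-1)^2/m>6e$ for $m\ge19$. For the geometric law on $\{0,1,\dots\}$ or on $\{1,2,\dots\}$ we have $f(1+t)\le1/(1-mt)$ for $t<1/m$. So $\sigma\ge1/(4m)$, and $(m-1)^2/m>24$ for $m\ge26$. ∎

## 5 Local survival of the contact process

Let $A$ be a rooted tree, and attach to its root a *stretch*, that is, a path of $n$ edges. Let $g_n(A)$ be the probability that the infection started at the root reaches the far end of the stretch. For $d\ge1$, let $\rho_n(d)=\mathbb E\,g_n(A)$, where the root of $A$ has $d-1$ children carrying independent Galton–Watson trees. Put $\rho_n(0)=0$.

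**Proposition 5.1.** *If $m^{n-1}\,\mathbb E[D\rho_n(D)^2]>1$ for some $n\ge1$, then $\lambda_2\le\lambda$.*

Since $\rho_1(d)\ge\lambda/(1+\lambda)$ for $d\ge1$, this gives in particular
$$\lambda_2\le1/(\sqrt m-1).\tag{5.1}$$
The recursion in the proof is a variant of the one used by Pemantle [13, Section 2].

*Proof.* Add an auxiliary parent $o^-$ of $o$, and put $\vartheta=\lambda/(1+\lambda)$. By Jensen's inequality and monotone convergence there is an $r\ge1$ with
$$\gamma:=m^{n-1}\,\mathbb E\sum_{u\in\mathrm{ch}(o)}g_n(T^r\setminus T_u)^2>1.$$

**Construction of a block.** Let $h=(L+1)n+r$, and call $T^{h-1}$ the *block*. For a vertex $w$ of generation $h$ we define two probabilities, given the tree:

- $\alpha_w$ is the probability that a path from $(o,0)$ inside the block ends with an arrow into $w$;
- $\beta_w$ is the probability that a path inside the block, started from the parent of $w$ at time 0, ends with an arrow into $o^-$.

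Let $o=v_0,\dots,v_h=w$ be the line of descent. For $1\le i\le L$, let $A_i$ be $T_{v_{in}}\setminus T_{v_{in+1}}$, cut at depth $r$. It lies in the block. From $v_{in}$ the infection reaches $v_{(i+1)n}$ with probability at least $g_n(A_i)$, and the same holds for $v_{(i-1)n}$. Each remaining edge is crossed with probability at least $\vartheta$. By the strong Markov property,
$$\min\{\alpha_w,\beta_w\}\ge\vartheta^{n+r}\prod_{i=1}^Lg_n(A_i).$$
Hence $\mathbb E\sum_w\alpha_w\beta_w\ge(m\vartheta^2)^{n+r}\gamma^L$. We fix $L$ and then $M$ such that
$$\chi:=\mathbb E\Bigl[\sum_w\alpha_w\beta_w;\ \text{generation }h\text{ has at most }M\text{ vertices}\Bigr]>1.$$

**Iteration.** Let $E_j$ be the event that some path in $T$ from $(o,0)$ visits generation $jh$ and later ends with an arrow into $o^-$. Let $\pi_j$ be its probability, averaged over the tree. We claim that
$$\pi_j\ge x:=\min\{\vartheta,(\chi-1)/M^2\}\quad\text{for all }j.$$
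This is clear for $j=0$. Assume it for $j$.

Let $s_w$ be the first time at which a path from $(o,0)$ inside the block ends with an arrow into $w$. If $s_w<\infty$, let $t_w\in(0,\infty]$ be the further time needed to complete $E_j$ in $T_w$ from $(w,s_w)$, with the parent of $w$ in the role of $o^-$. Call $w$ *successful* if $s_w+t_w<\infty$ and a path inside the block leads from the parent of $w$ at time $s_w+t_w$ to $o^-$. A successful vertex implies $E_{j+1}$.

Condition on $T^h$ and on the Poisson processes of the block, including the arrows that leave it. Then the $t_w$ are independent, their law does not depend on the conditioning, and each is finite with probability $\pi_j$. By the strong Markov property of the block at time $s_w+t_w$, the vertex $w$ is successful with probability $\alpha_w\pi_j\beta_w$ given $T^h$.

Retain each $w$ independently with probability $x/\pi_j$. Let $N$ count the retained successful vertices if generation $h$ has at most $M$ vertices, and let $N=0$ otherwise. Then
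$$\pi_{j+1}\ge\mathbb EN-\mathbb E\binom N2\ge\chi x-M^2x^2\ge x.$$

The events $E_j$ decrease, so with probability at least $x$ they all occur. Only finitely many vertices are infected in finite time, so the root is then infected at arbitrarily large times. ∎

## 6 The critical value on Galton–Watson trees

### 6.1 Arbitrary offspring

*Proof of Theorem 1.4.* The middle inequality is Theorem 1.2. Taking $n=1$ and $k=0$ in (1.1) gives $m\lambda^2\le1$, so $\Lambda<1$.

**The upper bound.** Let $\Lambda<\lambda\le1$. Then there are $n$ and $k$ with
$$m^{n-1}\mathbb E[D;D>k]\min\{1,\beta\}^2>1,\qquad\text{where }\beta=\lambda^ne^{\lambda^2k}.$$
Let $c_0$ be the constant of Lemma 7.1. Choose an integer $n_0$ with $2^{n_0}c_0^2\ge1$, and then $A\ge15/c_0^2$ with $A^2\ge48(2n_0+3)$.

If $A\lambda>1$, then $\lambda_2\le3A\lambda$ by (5.1). Otherwise we consider the process with rate $A\lambda$ and apply Lemma 7.1 for $d>k$.

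If $\beta\le c_0$, then $\rho_n(d)\ge c_0\min\{1,\beta/c_0\}=\beta$, and Proposition 5.1 applies with $n$.

If $\beta>c_0$, then $e^{\lambda^2k}\ge c_0/\lambda\ge\lambda^{-1/2}$, because $\lambda\le1/A\le c_0^2$. Hence
$$(A\lambda/15)^{n+n_0}e^{A^2\lambda^2k/48}\ge\beta\lambda^{n_0}e^{(2n_0+2)\lambda^2k}\ge c_0/\lambda\ge1.$$
So $\rho_{n+n_0}(d)\ge c_0$, and Proposition 5.1 applies with $n+n_0$.

In all cases $\lambda_2\le3A\lambda$. Therefore $\lambda_2\le3A\Lambda$.

**Tail estimates.** Let $0<\lambda<\Lambda$, so that (1.1) holds. It remains to show that $Z_T(s)<\infty$ almost surely for $s=\varepsilon\lambda^2$, where $\varepsilon>0$ is a small universal constant. Put
$$\xi=\lambda^2D,\qquad\ell=\log(1/\lambda),\qquad\nu=\frac{\log m}{2\ell}\in(0,1],\qquad\alpha=\min\{1,6\nu\},\qquad x_1=\ell/\sqrt\varepsilon.$$
Since $m\ge2$, we have $1/\ell\le3\nu\le3\alpha$.

Use (1.1) with $n=1$ for $x\le\ell$, and with $n=\lfloor x/\ell\rfloor$ for $x\ge\ell$, in both cases with $k=x/\lambda^2$. This gives, for all $x\ge0$,
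$$\mathbb E[\xi;\xi>x]\le e^{-2\min\{x,\ell\}},\qquad\mathbb E[D;\xi>x]\le m^2e^{-2\nu x}.\tag{6.1}$$
(For $x\le\ell$ the second bound is at least $m$.) Integrating the second bound gives
$$\mathbb E[De^{\nu\xi};\xi>x]\le2m^2e^{-\nu x}.\tag{6.2}$$
We claim that for small universal $\varepsilon$,
$$\mathbb E[e^{9\varepsilon\xi};\xi\le x_1]\le2,\qquad s^\alpha\,\mathbb E[De^{4\alpha\varepsilon\xi}]\le\tfrac18,\qquad\mathbb E[e^{4\alpha\varepsilon\xi};\xi>x_1]\le\tfrac14\alpha s.\tag{6.3}$$
We take $\varepsilon\le1/81$, so that $9\varepsilon\le\sqrt\varepsilon$ and $4\alpha\varepsilon\le\nu/2$.

For $x\le x_1$, (6.1) gives $\mathbb E[\xi;\xi>x]\le e^{-2\sqrt\varepsilon x}$. Hence $\mathbb E[\xi e^{\sqrt\varepsilon\xi};\xi\le x_1]\le2$. The first claim follows from $e^z\le1+ze^z$.

If $\alpha=6\nu$, then $s^\alpha\le m^{-6}$, and by (6.2) the second quantity is at most $2m^{-4}\le1/8$. Now let $\alpha=1$. We have $\mathbb E[\xi;\xi>x]\le e^{-\nu x}$, by the first bound in (6.1) for $x\le2\ell$, and by the second bound and $m\lambda^2\le1$ for $x\ge2\ell$. So the second quantity is at most $\varepsilon\,\mathbb E[\xi e^{\nu\xi/2}]\le2\varepsilon\le1/8$.

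By (6.2), the third quantity is at most
$$\frac{\lambda^2}{x_1}\,2m^2e^{-\nu x_1}\le6\alpha\lambda^2\sqrt\varepsilon\;2^{\,2-1/(2\sqrt\varepsilon)}.$$
For small $\varepsilon$ this is below $\alpha\varepsilon\lambda^2/4$. This proves (6.3).

**The recursion.** Let $Y_N=sZ_{T^N}(s)$. We show by induction that
$$\mathbb E[Y_N;Y_N\le1]\le3s,\qquad\mathbb E[Y_N^\alpha;Y_N>1]\le\alpha s.\tag{6.4}$$
This holds for $Y_0=s$. Assume it for $N$. Then
$$\mathbb E[(1+Y_N)^2;Y_N\le1]\le1+9s,\qquad\mathbb E(1+Y_N)^\alpha\le1+4\alpha s,\qquad\mathbb E[(1+Y_N)^\alpha;Y_N>1]\le2\alpha s.$$
By (2.1), $Y_{N+1}=s\prod_{i\le D}(1+Y^{(i)})$ with independent copies $Y^{(i)}$ of $Y_N$. Let $F$ be the event that $\xi\le x_1$ and all $Y^{(i)}\le1$. Conditioning on $D$ and using (6.3), we get
$$\mathbb E[Y_{N+1}^2;F]\le s^2\,\mathbb E[e^{9\varepsilon\xi};\xi\le x_1]\le2s^2$$
and
$$\mathbb E[Y_{N+1}^\alpha;F^c]\le s^\alpha\Bigl(2\alpha s\,\mathbb E[De^{4\alpha\varepsilon\xi}]+\mathbb E[e^{4\alpha\varepsilon\xi};\xi>x_1]\Bigr)\le\tfrac12\alpha s.$$

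We have $Y_{N+1}\le Y_{N+1}^2/s$, and $y\le y^\alpha$ for $y\le1$. So the first quantity in (6.4) for $N+1$ is at most $2s+\alpha s/2\le3s$. The second is at most $2s^2+\alpha s/2\le\alpha s$, because $s\le\varepsilon/\ell\le3\varepsilon\alpha$.

Thus $\mathbb EY_N^\alpha$ is bounded, and $Z_T(s)<\infty$ almost surely. Letting $\lambda\uparrow\Lambda$ gives $1/a(T)\ge\varepsilon\Lambda^2$. ∎

### 6.2 Large mean offspring

We now work under the assumptions of Theorem 1.5 and drop the index $j$ from $D$ and $m$. Put $X_j=D/m$. By uniform integrability, $\mathbb EX=1$, and we may couple the variables so that $X_j\to X$ almost surely and in $L^1$. Fix $c>0$, and put
$$\lambda=c/\sqrt m,\qquad\varphi=\varphi_c,\qquad\tau=\tau_c,\qquad h_x=H[c^2x\varphi],\qquad\bar p=\mathbb E\,p_o.$$

**Lemma 6.1.** *As $j\to\infty$, both $\bar p(t)\to\varphi(t)$ and $\mathbb E|p_o(t)-h_{X_j}(t)|\to0$, locally uniformly in $t$. The second statement remains true if the subtree of the first child of $o$ is removed.*

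*Proof.* Let $K$ be as in Lemma 4.2. Given $D$, the variable $K(t)$ has mean $c^2X_j\bar p(t)$ and variance at most $\lambda^4D$. Hence
$$\mathbb E|K(t)-c^2X_j\bar p(t)|\le c^2/\sqrt m.\tag{6.5}$$
By Lemma 4.2 and (3.1), locally uniformly in $t$,
$$\mathbb E|p_o(t)-h_{X_j}(t)|\le o(1)+c^2t\int_0^t|\bar p-\varphi|.$$
Also $|\mathbb Eh_{X_j}(t)-\varphi(t)|\le c^2t^2\,\mathbb E|X_j-X|$, by (3.1) and (3.3). Gronwall's lemma gives both statements. Removing one subtree changes $K$ by at most $\lambda^2$. ∎

*Proof of Theorem 1.5.*

**The upper bound.** Let $c>\kappa(X)$. Let $p^-$ be the function $p_o$ for the tree with the first subtree removed. By considering only the first arrow into the stretch, we get for $D\ge1$
$$\rho_1(D)\ge\lambda\int_0^\infty e^{-\lambda t}\,\mathbb E[p^-(t)\mid D]\,dt.$$
Lemma 6.1 and Fatou's lemma give, for every $t_0$,
$$\liminf_j\mathbb E[D\rho_1(D)^2]\ge c^2\,\mathbb E\Bigl[X\Bigl(\int_0^{t_0}h_X\Bigr)^2\Bigr].$$
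As $t_0\to\infty$ the right side tends to $\Gamma(c)>1$. By Proposition 5.1, $\limsup\sqrt m\,\lambda_2\le\kappa(X)$.

Theorem 1.3, with $t=\theta/m$ and $0<\theta<\theta_X$, shows that $\liminf\sqrt m\,\lambda_2>0$. Hence $\kappa(X)>0$.

**Moments in the limit model.** From now on let $0<c<\kappa(X)$, so that $\Gamma:=\Gamma(c)<1$. Since $\mathbb P[X\ge1]>0$, we have $\tau(1)<\infty$. Therefore
$$\mathbb E\tau(X)^2\le\tau(1)^2+\mathbb E[X\tau(X)^2]<\infty.$$
By (3.2), the iterates $\varphi^{(r)}\uparrow\varphi$ satisfy $\langle\varphi^{(r+1)}\rangle\le\mathbb E\tau(X)^2+\Gamma\langle\varphi^{(r)}\rangle$. So $\mu:=\langle\varphi\rangle<\infty$. By Lemma 4.3 and (3.2), $\tau(x)$ and $\langle h_x\rangle$ are finite for all $x$. By (3.1) and dominated convergence, $\tau$ is continuous.

Let $c<c_1<\kappa(X)$. Lemma 7.3 gives
$$\tau_{c_1}(x)\ge\|H[c_1^2x\varphi]\|\ge e^{(1-o(1))c_1^2\mu x}\qquad(x\to\infty).$$
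Since $\Gamma(c_1)<\infty$, it follows that $\theta_X\ge2c_1^2\mu>2c^2\mu$. We can therefore choose $\varepsilon\in(0,1)$ and $\theta$ such that, with $q=1+\varepsilon$ and $\beta=(2+\varepsilon)q$,
$$\beta c^2(\mu+\varepsilon)<\theta<\theta_X.$$
Put $B=\varepsilon^{-q}(1+\limsup_j\mathbb Ee^{\theta X_j})$.

Let $\bar p_N=\mathbb Ep_o$ and $R_N=R_o$, both computed on $T^N$. We show that for large $j$ and all $N$,
$$\mathbb ER_N^q\le B,\qquad\langle(\bar p_N-\varphi)_+\rangle\le\varepsilon.\tag{6.6}$$
This gives $\mathbb EQ_o\le\mu+\varepsilon$ on $T$, so $\lambda_2\ge c/\sqrt m$ by Lemma 3.1, and the theorem follows.

For $N=0$, (6.6) holds because $R_0=1$ and $\bar p_0(t)=e^{-t}\le\varphi(t)$. Assume (6.6) for $N$ and consider $T^{N+1}$. All terms $o(1)$ below refer to $j\to\infty$ and are uniform in $N$.

**The first bound.** For a child $u$ of the root, put $F_u=e^{\beta\lambda^2Q_u}$ if $u$ is light, and $F_u=(1+6\lambda^2R_u)^q$ if $u$ is heavy. Since $1+y\le e^{\varepsilon y}/\varepsilon$, (4.2) gives $R_{N+1}^q\le\varepsilon^{-q}\prod_uF_u$. In both cases
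$$F_u\le1+\beta\lambda^2Q_u+C'(\lambda^2R_u)^q$$
with an absolute constant $C'$, because $Q_u\le R_u$ and $q\le2$. Hence, for large $j$,
$$\mathbb EF_u\le1+\frac{\beta c^2(\mu+\varepsilon)+C'Bm^{-\varepsilon}}m\le1+\frac\theta m.$$
It follows that $\mathbb ER_{N+1}^q\le\varepsilon^{-q}\,\mathbb Ee^{\theta X_j}\le B$.

**The second bound.** Let $K=\lambda^2\sum_up_u$ and $L=(K-c^2X_j\varphi)_+$. Estimate (6.5) holds with $\bar p_N$ in place of $\bar p$, and $\bar p_N\le\bar p$. By Lemma 6.1 and (6.6), for every fixed $t_0$,
$$\mathbb E\int_0^{t_0}L=o(1),\qquad\mathbb E\Bigl[\int_{t_0}^\infty tL(t)\,dt\Bigm|D\Bigr]\le c^2X_j\Bigl(\varepsilon+\int_{t_0}^\infty t\varphi(t)\,dt\Bigr).$$
Since $t_0$ is arbitrary and $\tau$ is continuous, we obtain for every fixed $M$
$$\mathbb E\|L\|=o(1),\qquad\mathbb E\langle L\rangle\le1+o(1),\qquad\mathbb E[\tau(X_j)^2\langle L\rangle;X_j\le M]\le\Gamma\varepsilon+o(1).\tag{6.7}$$

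Let $F=\{X_j\le M,\ \|L\|\le\delta\}$, so that $\mathbb P[F^c]\le1/M+o(1)$. By Lemma 4.2, $p_o\le g:=H[c^2X_j\varphi+L]$. Therefore
$$\bar p_{N+1}-\varphi\le\bigl(\mathbb E[h_{X_j};X_j\le M]-\varphi\bigr)_++\mathbb E[g-h_{X_j};F]+\mathbb E[p_o;F^c].$$
We apply $\langle\cdot\rangle$ to the three terms.

- The first term tends to 0 pointwise and is at most $h_M$. It contributes $o(1)$.
- By Lemma 7.2 and (6.7), for small $\delta$ the second contributes at most $\Gamma\varepsilon+2C_M\delta+o(1)$, where $C_M$ does not depend on $\delta$, $j$ or $N$.
- By Proposition 4.4, Hölder's inequality and the first bound, the third contributes at most $B^{1/q}M^{-\varepsilon/q}+o(1)$.

Choose $M$ large, then $\delta$ small, and then $j$ large. Since $\Gamma<1$, the sum is at most $\varepsilon$. This proves (6.6) for $N+1$. ∎

## 7 Some properties of stars and bridges

### 7.1 A star followed by a stretch

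Estimates of the following kind go back to Pemantle [13]. We include a proof because we need uniformity in all parameters. The reduced chain is from Chatterjee and Durrett [2], and the test function is from Huang and Durrett [6].

**Lemma 7.1.** *There is a universal $c_0\in(0,1)$ such that for all $\lambda\le1$ and $n,d\ge1$,*
$$\rho_n(d)\ge c_0\min\{1,(\lambda/15)^ne^{\lambda^2d/48}\}.$$

*Proof.* Run the process on the star formed by the root and its $k=d-1$ children. Put $z=\lambda^2k$, and let $U$ be the set of times at which the root is infected. We first show that
$$\mathbb P\bigl[|U|\ge e^{z/48}\bigr]\ge c_1\tag{7.1}$$
for a universal $c_1>0$. For bounded $z$ it suffices that the root does not recover for a bounded time. So let $z$ be large.

With probability $e^{-1}$ the root has no recovery mark in $[0,1]$. On this event the leaves are infected at time 1 independently, each with probability at least $\lambda/6$. Let $Y_0$ be their number and let $\psi(y)=(1+\lambda/2)^{-y}$. Then $\mathbb E\psi(Y_0)\le e^{-z/18}$.

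From then on, run the clock only while the root is infected. The number $Y$ of infected leaves increases by 1 at rate $\lambda(k-Y)$ and decreases by 1 at rate $Y$. At rate 1 it decreases by a variable $N$ with $\mathbb P[N=i]=\lambda(1+\lambda)^{-i-1}$, $i\ge0$. This description is valid until $Y\le0$. Since $\mathbb E(1+\lambda/2)^N=2$, the generator satisfies, for $z\ge12$,
$$\frac{\mathcal L\psi(y)}{\psi(y)}=-\frac{(k-y)\lambda^2}{2+\lambda}+\frac{\lambda y}2+1\le\lambda y-\frac z4.$$
So $\mathcal L\psi(y)\le0$ if $\lambda y\le z/4$, and otherwise $\mathcal L\psi(y)\le\lambda ye^{-\lambda y/3}\le3e^{-z/24}$. By Dynkin's formula, $Y$ reaches $(-\infty,0]$ before time $e^{z/48}$ with probability at most $e^{-z/18}+3e^{-z/48}\le1/2$. This proves (7.1).

Let $x_1,\dots,x_n$ be the further vertices of the stretch, and let $J_i=[i,i+1)$. Let $F_i$ be the following event:

- there is an arrow from the root to $x_1$ during $U\cap J_i$;
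- for $1\le l<n$, there is an arrow from $x_l$ to $x_{l+1}$ during $J_{i+l}$, and $x_l$ has no recovery mark in $J_{i+l-1}\cup J_{i+l}$.

On $F_i$ the infection reaches $x_n$. Given $U$, the event $F_i$ has probability at least $|U\cap J_i|(\lambda/15)^n$, and the events whose indices have the same parity are independent. So $x_n$ is reached with conditional probability at least $1-\exp(-\tfrac12|U|(\lambda/15)^n)$. Combine this with (7.1). ∎

### 7.2 Adding few bridges

**Lemma 7.2.** *For every $y<\infty$ there are $C_y<\infty$ and $\delta_y>0$ such that, if $\langle K\rangle\le y$ and $\|L\|\le\delta\le\delta_y$, then*
$$\langle H[K+L]-H[K]\rangle\le\bigl(\|H[K]\|^2+C_y\delta\bigr)\langle L\rangle+C_y\delta.$$

*Proof.* Put $h=H[K]$ and $g=H[K+L]$. Decomposing a path at the first bridge of $L$ that it uses gives $g\le h+h*L*g$.

By Lemma 4.3, $\|h\|\le e^y$. Take $\delta_y=e^{-y}/2$. Integrating over bounded intervals gives $\|g\|\le\|h\|/(1-\delta\|h\|)\le\|h\|+2e^{2y}\delta$. Moreover,
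$$\langle g-h\rangle\le\langle h\rangle\|L\|\|g\|+\|h\|\langle L\rangle\|g\|+\|h\|\|L\|\langle g\rangle.$$
By (3.2), $\langle h\rangle\le(1+y)e^{2y}$ and $\langle g\rangle\le4(1+y+\langle L\rangle)e^{2y}$. Inserting these bounds gives the claim. ∎

### 7.3 Adding many bridges

The last lemma shows that the bound $\|H[K]\|\le e^{\langle K\rangle}$ has the right exponential rate.

**Lemma 7.3.** *Let $K$ be an integrable kernel that is bounded away from 0 on bounded intervals. Then*
$$\liminf_{x\to\infty}\frac1x\log\|H[xK]\|\ge\langle K\rangle.$$

*Proof.* Let $U$ be the set of times that can be reached from time 0, so that $\|H[xK]\|=\mathbb E|U|$. Fix $b>0$ and put $\mu_b=\int_0^btK(t)\,dt$. Fix $0<\varepsilon<b/2$ with $6\varepsilon\|K\|<\mu_b$, and an integer $L$ with $(L-1)\varepsilon^2\inf_{(0,2b]}K\ge\mu_b$.

Call $J_i=[ib,(i+1)b)$ *dense* if $|J_i\setminus U|\le\varepsilon$. Let $F_i$ be the event that $J_i$ is dense and none of $J_{i+1},\dots,J_{i+L}$ is. Put $W=J_i\cup\dots\cup J_{i+L}$. We claim that on $F_i$,
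$$\iint_{s\in U\cap W,\ t\in W\setminus U,\ s<t}K(t-s)\,ds\,dt\ge\mu_b-2\varepsilon\|K\|.\tag{7.2}$$
Suppose first that $|J_l\cap U|>\varepsilon$ for all $i<l\le i+L$. Then the $L-1$ pairs of consecutive intervals among these together contribute at least $\mu_b$. Otherwise, choose $l$ in this range with $|J_l\cap U|\le\varepsilon$. For $0<r\le b$,
$$\int_{ib}^{lb}\mathbf 1_U(s)\bigl(1-\mathbf 1_U(s+r)\bigr)ds\ge\int_{ib}^{ib+r}\mathbf 1_U-\int_{lb}^{lb+r}\mathbf 1_U\ge r-2\varepsilon.$$
Multiplying by $K(r)$ and integrating proves (7.2).

Cut $W$ into $N=\lceil x/\sqrt{\log x}\,\rceil$ cells of equal length. Call a cell *full* if it lies in $U$, *empty* if it is disjoint from $U$, and *mixed* otherwise. Between consecutive recovery marks, $U$ is an interval. So if $W$ contains $n$ marks, there are at most $2(n+1)$ mixed cells. By the Poisson tail bound, the mixed cells have total length more than $\varepsilon$ with probability at most $e^{-c'N\log N}$, for some $c'>0$ and large $x$. This decays faster than any exponential in $x$.

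Removing cells of total length at most $\varepsilon$ lowers the integral in (7.2) by at most $2\varepsilon\|K\|$. No bridge leads from a full cell to an empty one. A union bound over the $3^N=e^{o(x)}$ labellings of the cells gives
$$\mathbb P[F_i]\le3^Ne^{-x(\mu_b-4\varepsilon\|K\|)}+e^{-c'N\log N}\le e^{-x(\mu_b-5\varepsilon\|K\|)}$$
for large $x$, uniformly in $i$.

The interval $J_0$ is dense with probability at least $e^{-b}$. Put $I=e^{x(\mu_b-6\varepsilon\|K\|)}$. For large $x$, with probability at least $e^{-b}/2$, the interval $J_0$ is dense and no $F_i$ with $i\le I$ occurs. Then there are at least $I/L$ dense intervals, so $|U|\ge bI/(2L)$. Let $x\to\infty$, then $\varepsilon\to0$, and finally $b\to\infty$. ∎
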